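\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\Prob_{\T}}
\newcommand{\ET}{\E_{\T}}
\newcommand{\pto}{\overset{\Prob}{\to}}
\newcommand{\op}{o_{\Prob}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CM}{CM_n(\mathbf{d})}
\newcommand{\CMc}{\overline{CM}_n(\mathbf{d})}

\title{Failure sizes under a critical loading mechanism:\\ all thresholds and general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cascading edge failure model of Sloothaak and Federico. For a connected configuration model with $m$ edges, they showed that at least $k$ edges fail with probability asymptotic to $\theta\sqrt{2/(\pi k)}$ when $1\ll k\ll m^{1-\delta}$. We determine the limit of $\sqrt k$ times this probability on the whole range $1\ll k\le m$, under weaker conditions on the degrees. Their formula holds for every $k=o(m)$. For $k\sim\alpha m$ the power law persists, with an explicit prefactor, up to a critical value of $\alpha$, as they conjectured. Beyond that value the probability is exponentially small. We also prove the conjectured extension to general graphs with a unique giant component, and we characterize the graph sequences for which the original formula holds at all sublinear thresholds.
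\end{abstract}

\section{Introduction}
When an edge of a loaded network breaks, the remaining edges carry more load, and some of them may break in turn. Such cascades appear in the theory of fiber bundles~\cite{Dan} and in models for blackouts~\cite{DCN}, and their size often has a power-law tail. This tail can be inherited from heavy-tailed input~\cite{JSV}. It can also come from criticality, where each failure causes one further failure on average. If the load is shared by all surviving edges, criticality gives the tail exponent $1/2$~\cite{DCN,SBZ1}. The effect of a single split of the network is analyzed in~\cite{SBZ2}.

Sloothaak and Federico~\cite{SF} introduced a model in which the network keeps falling apart during the cascade. For the connected configuration model with $m$ edges, their main theorem states that the number $A$ of failed edges satisfies
\begin{align}\label{eq:star}
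\Prob(A\ge k)\sim c_\theta\,k^{-1/2},\qquad c_\theta:=\theta\sqrt{2/\pi},
\end{align}
if $1\ll k\ll m^{1-\delta}$ for some $\delta>0$. To our knowledge this is the best result available for the model. In~\cite[Section~5]{SF} they conjecture that $\Prob(A\ge k)\sim f(\alpha)k^{-1/2}$ for $k=\alpha m$ below a critical point, with an unidentified function $f$. They make the same conjecture for all graphs that do not disconnect early and that have, under percolation, a unique giant component and otherwise only small components.

In this paper we prove the first conjecture, identify $f$, and show that the critical point is sharp. We prove the second conjecture for linear thresholds, with no assumption on early disconnections. For sublinear thresholds the second conjecture needs a correction, and we give the necessary and sufficient condition.

\subsection{Model description}
Fix $\theta>0$, and let $G$ be a connected multigraph with $m>\theta$ edges. The \emph{size} of a component is its number of edges. The edges have independent surplus capacities $U_e$, uniform on $[0,1]$, and each starts with load $\theta/m$. An edge is overloaded if its load is at least its capacity. As long as there are overloaded edges, the one of least capacity fails and is removed. If its component had size $N$ just before the failure, then the common load $l$ of the other edges of that component becomes
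\begin{align}\label{eq:surge}
l+\frac{1-l}{N}.
\end{align}
The \emph{failure size} $A$ is the total number of edges that fail. This is the model of~\cite[Sections~1.1 and~2.1]{SF}.

The configuration model $\CM$ is obtained by attaching $d_i$ half-edges to vertex $i\in\{1,\dots,n\}$ and pairing all $2m$ half-edges uniformly at random. We write $\CMc$ for this graph conditioned to be connected, and $n_j$ for the number of vertices of degree $j$.

\begin{condition}[Degrees]\label{con:deg}
For every $j\ge1$ the limit $\pi_j=\lim jn_j/(2m)$ exists, with $\pi_1=0$ and $\pi_2<1$. Moreover, $\liminf\Prob(\CM\text{ is connected})>0$.
\end{condition}

\begin{remark}
The assumptions of~\cite{SF} imply Condition~\ref{con:deg}: in their notation $\pi_j=jp_j/d$, and the connectivity probability has a positive limit by~\cite[Theorem~2.2]{FH}. We need no bound on the maximal or the mean degree, and we allow $\pi_2=0$ and $\sum_j\pi_j<1$.
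\end{remark}

\subsection{Notation}
Limits are taken along a sequence of connected, possibly random, multigraphs with a deterministic number $m\to\infty$ of edges. We write $a\ll b$ for $a=o(b)$, and w.h.p.\ for ``with probability tending to one''. Let $G(q)$ be the subgraph formed by the edges with $U_e>q$. This is percolation with removal probability $q$. Let $L_1(q)\ge L_2(q)$ be its two largest component sizes, and let $M(q,s)$ be the number of its edges that lie in components of size at most $s$.

Given $q_c\in(0,1]$ and a non-increasing function $g:(0,q_c)\to(0,1]$, we put
\begin{align}\label{eq:KV}
K(q)=\int_0^q\frac{g(t)}{1-t}\,dt,\qquad V(q)=\int_0^q\frac{dt}{(1-t)g(t)},\qquad \alpha_c=K(q_c).
\end{align}
For $0<\alpha<\alpha_c$ we define $\beta_\alpha$ by $K(\beta_\alpha)=\alpha$, and
\begin{align}\label{eq:f}
f(\alpha)=c_\theta\sqrt{\alpha/V(\beta_\alpha)}.
\end{align}

\subsection{Main results}
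For the configuration model, let $\varphi(x)=\sum_{j\ge2}\pi_jx^{j-1}$. Put $\nu=\sum_j(j-1)\pi_j$ if $\sum_j\pi_j=1$, and $\nu=\infty$ otherwise, so that $\nu\in(1,\infty]$. For $0<q<1$, let $\eta(q)$ be the smallest solution in $[0,1]$ of $\eta=\varphi(q+(1-q)\eta)$. We use \eqref{eq:KV} and \eqref{eq:f} with
\begin{align}\label{eq:gCM}
q_c=1-1/\nu,\qquad g(q)=(1-q)\bigl(1-\eta(q)^2\bigr).
\end{align}

\begin{theorem}\label{thm:CM}
Consider $\CMc$ under Condition~\ref{con:deg}. Extend $f$ by $f(0)=c_\theta$ and $f=0$ on $[\alpha_c,1]$.
\begin{itemize}
\item[(i)] The function $f$ is continuous on $[0,1]$, and for every $k=k_m$ with $1\ll k\le m$,
\[
\sqrt k\;\Prob(A\ge k)=f(k/m)+o(1).
\]
In particular, \eqref{eq:star} holds whenever $1\ll k\ll m$, and $\Prob(A\ge k)\sim f(\alpha)k^{-1/2}$ if $k/m\to\alpha\in(0,\alpha_c)$.
\item[(ii)] If $\alpha_c<\alpha<1$, then there are $c,C>0$ such that $e^{-Cm}\le\Prob(A\ge\alpha m)\le e^{-cm}$ for all large $m$.
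\end{itemize}
\end{theorem}

For example, if all degrees equal three and $t=q/(1-q)$, then $\eta=t^2$ for $q<q_c=1/2$, and
\[
K=4\log(1+t)-3t+t^2-\tfrac13t^3,\qquad V=\tfrac12(\operatorname{artanh}t+\arctan t),\qquad \alpha_c=4\log2-\tfrac73\approx0.439.
\]
For $k=(\alpha_c+o(1))m$, the theorem gives $\Prob(A\ge k)=o(m^{-1/2})$. We do not determine the exact order inside this window.

Part (i) follows from two results for general graphs. The first one has no hypothesis on the graphs.

\begin{theorem}\label{thm:sub}
For every connected multigraph and every $k>0$, we have $\Prob(A\ge k)\le3\theta k^{-1/2}$. For every sequence of connected multigraphs, the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq:star} holds for every $k=k_m$ with $1\ll k\ll m$;
\item[(b)] $\E M(q_m,s_m)=o(m)$ whenever $q_m\to0$ and $s_m=o(m)$.
\end{itemize}
\end{theorem}

\begin{condition}[Unique giant]\label{con:giant}
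There are $q_c\in(0,1]$ and a non-increasing function $g:(0,q_c)\to(0,1]$ such that $L_1(q)/m\pto g(q)$ and $L_2(q)/m\pto0$ for almost every $q\in(0,q_c)$.
\end{condition}

\begin{theorem}\label{thm:lin}
Assume Condition~\ref{con:giant}.
\begin{itemize}
\item[(i)] If $k/m\to\alpha\in(0,\alpha_c)$, then $\Prob(A\ge k)\sim f(\alpha)k^{-1/2}$.
\item[(ii)] We have $f(0+)=g(0+)c_\theta$, and \eqref{eq:star} holds for all $1\ll k\ll m$ if and only if $g(0+)=1$.
\item[(iii)] If also $L_1(q)/m\pto0$ for all $q\in(q_c,1)$, then $\Prob(A\ge\alpha m)=o(m^{-1/2})$ for every $\alpha>\alpha_c$.
\end{itemize}
\end{theorem}

To interpret \eqref{eq:f}, note that about $mK(q)$ edges are removed from the giant up to level $q$. Over these removals, the rescaled gap between load and capacity is a random walk that accumulates variance $mV(q)$. The cascade in the giant lasts as long as this walk stays positive.

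\subsection{Outline}
Section~\ref{sec:strategy} separates the graph from the loads and states the intermediate results. Those about the graph are proved in Section~\ref{sec:dis}. Those about the loads are proved in Section~\ref{sec:casc}, which ends with the proofs of the three theorems. Section~\ref{sec:univ} applies them to the universality conjecture of~\cite{SF}.

\section{Proof strategy}\label{sec:strategy}
From~\cite{SF} we take the coupling with sequential edge removal and the description of the cascade in the giant by a random walk. The time change $\beta_\alpha$ and the prediction that small components are negligible come from the heuristics in that paper. Our method differs in that we condition on the entire genealogy of the components and prove estimates that hold for every genealogy. As a result, laws of large numbers for percolation suffice, even though the events of interest have vanishing probability.

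\subsection{Relation of the failure process and the cut-tree}
Ignore the loads, and remove all edges in increasing order of capacity. Let $C_v$ be the component of edge $v$ just before $v$ is removed, and let $N_v$ be its size. Removing $v$ from $C_v$ leaves at most two components that contain edges. We call the edge of least capacity in each of them a \emph{child} of $v$. This defines a rooted tree $\T$ whose nodes are the edges of $G$. It is a version for general graphs of the cut-tree of Bertoin~\cite{Ber}. The subtree rooted at $v$ consists of the $N_v$ edges of $C_v$.

We write $w\preceq v$ if $w$ lies on the path from the root to $v$, and $w\prec v$ if also $w\neq v$. Let $H_v=\#\{w:w\prec v\}$ be the depth of $v$, and let $H$ be the depth of a uniformly chosen node. We write $\PT$ and $\ET$ for probability and expectation given $G$ and $\T$.

Let $U_v^-$ be the capacity of the parent of $v$, with $U_v^-=0$ at the root, and put
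\[
W_v=\frac{U_v-U_v^-}{1-U_v^-}.
\]
Define $Z_v=\theta/m$ at the root, and for each child $v'$ of a node $v$,
\begin{align}\label{eq:Z}
Z_{v'}=\left(1-\Bigl(1-\frac1{N_v}\Bigr)\frac{1-Z_v}{1-W_v}\right)\ind\{W_v\le Z_v\}.
\end{align}

\begin{lemma}\label{lem:tree}
Under $\PT$ the variables $W_v$ are independent, and $W_v$ has density $N_v(1-w)^{N_v-1}$ on $[0,1]$. Almost surely, $v$ fails if and only if $W_v\le Z_v$, and in that case all ancestors of $v$ fail.
\end{lemma}

\begin{proof}
Condition on $G$. The least capacity $W$, the edge attaining it, and the rescaled capacities $(U_e-W)/(1-W)$ of the other edges are independent. The first has density $m(1-w)^{m-1}$, and the rescaled capacities are i.i.d.\ uniform. Each subtree of the root, together with its variables $W_v$, is built by the same rule from the rescaled capacities in its own component. The first claim follows by induction on $m$.

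No edge of $C_v$ can fail before $v$, and a failure does not affect the loads in other components. By \eqref{eq:surge}, $v$ therefore fails if and only if all $w\prec v$ fail and $U_v\le l_v$, where
\begin{align}\label{eq:load}
1-l_v=\Bigl(1-\frac\theta m\Bigr)\prod_{w\prec v}\Bigl(1-\frac1{N_w}\Bigr).
\end{align}
By induction on the depth, $Z_v=(l_v-U_v^-)/(1-U_v^-)$ if all $w\prec v$ fail, and $Z_v=0$ otherwise. Since $W_v>0$ almost surely, the second claim follows.
\end{proof}

\subsection{Shape of the cut-tree}
Sublinear thresholds are governed by the depth of a typical node.

\begin{proposition}\label{prop:depth}
Statement (b) of Theorem~\ref{thm:sub} holds if and only if $\Prob(H<h)\to0$ for every $h=o(m)$.
\end{proposition}

For linear thresholds, we show that nearly all large components lie along a single path of $\T$. Put
\[
B_u^2=\sum_{w\preceq u}(m/N_w)^2.
\]

\begin{proposition}\label{prop:spine}
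Assume Condition~\ref{con:giant}. Let $0<q_0<q_1<q_c$, $0<\delta<g(q_1)$ and $\varepsilon>0$, and let $j=j_m$ be integers with $j/m\to K(q_0)$. Then w.h.p.\ $\T$ has a node $u$ of depth $j-1$ such that
\begin{itemize}
\item[(a)] $N_u>\delta m$ and $|B_u^2/m-V(q_0)|\le\varepsilon$;
\item[(b)] at most $\varepsilon m$ nodes $v$ with $N_v>\delta m$ satisfy neither $v\preceq u$ nor $u\preceq v$.
\end{itemize}
\end{proposition}

The configuration model enters only through the next result.

\begin{proposition}\label{prop:CM}
Under Condition~\ref{con:deg}, $\CMc$ satisfies Condition~\ref{con:giant} with $q_c$ and $g$ as in \eqref{eq:gCM}. Moreover, $g(0+)=1$ and $V(q_c)=\infty$. For every $\varepsilon>0$ there are $s\ge1$ and $c>0$ such that, for large $m$,
\begin{align}\label{eq:LD}
\Prob\bigl(\#\{v:N_v>s\}\ge(\alpha_c+\varepsilon)m\bigr)\le e^{-cm}.
\end{align}
\end{proposition}

\subsection{Failure process on a given cut-tree}
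Let $A^{\le s}$ be the number of failed nodes $v$ with $N_v\le s$.

\begin{proposition}\label{prop:bounds}
The following hold for every cut-tree.
\begin{itemize}
\item[(a)] For $s>0$, both $\ET[A\wedge s]$ and $\ET[A^{\le s}]$ are at most $3\theta\sqrt s$. In particular, $\PT(A\ge s)\le3\theta/\sqrt s$.
\item[(b)] For $\psi\in(0,1)$ and $z=(1-\psi)e^\psi$,
\[
\theta\psi\bigl(1-\theta\psi/2-2\,\ET[z^H]\bigr)\le1-\ET[z^A]\le\theta\psi.
\]
\item[(c)] For $s\ge1$ and $0<\varepsilon\le1$, we have $\PT(A^{\le s}\ge\varepsilon m)\le\exp\{\theta-\varepsilon^2m/(2s^2)\}$.
\end{itemize}
\end{proposition}

By part (a), any set of cut-trees of probability $o(1)$ contributes $o(k^{-1/2})$ to $\Prob(A\ge k)$. This is why no rate of convergence is needed in Proposition~\ref{prop:spine}. The last ingredient is the probability that the cascade travels along a given path.

\begin{proposition}\label{prop:path}
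Fix $\delta>0$. For every sequence of cut-trees and nodes $u$ with $N_u>\delta m$ and $H_u\to\infty$,
\[
\PT(u\text{ fails})\sim c_\theta/B_u.
\]
\end{proposition}

Since the sequence is arbitrary, this estimate is uniform over all cut-trees and nodes with $N_u>\delta m$ and a prescribed diverging depth.

\section{Disintegration of the network}\label{sec:dis}

\subsection{Depth of a typical edge}
\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Let $e$ be a uniformly chosen edge, so that $H=H_e$. Assume statement (b), let $h=o(m)$ be a positive integer, and put $q=(h/m)^{1/3}$ and $s=qm$. If $U_e>q$, then the component of $e$ in $G(q)$ is $C_u$, where $u$ is the first node on the path to $e$ with $U_u>q$. If moreover $N_u>s$ and $H_e<h$, then
\[
q<-\log(1-U_u)=\sum_{w\preceq u}-\log(1-W_w)\le\sum_{w\preceq e:\ H_w<h,\ N_w>s}-\log(1-W_w).
\]
Given $\T$ and $e$, the term indexed by $w$ has mean $1/N_w$, so the last sum has mean at most $h/s=q^2$. Markov's inequality gives $\Prob(H<h)\le q+\E M(q,s)/m+q\to0$.

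Conversely, let $q\to0$ and $s=o(m)$. If $e$ is counted by $M(q,s)$, then each of its ancestors has capacity at most $q$ or lies in the component of $e$ in $G(q)$. Hence $H_e\le s+\#\{w:U_w\le q\}$, and
\[
\E M(q,s)/m\le\Prob(H\le s+\sqrt q\,m)+\sqrt q\to0.\qedhere
\]
\end{proof}

\subsection{Ancestors of the giant component}
\begin{proof}[Proof of Proposition~\ref{prop:spine}]
After decreasing $q_1$, we may assume that the limits in Condition~\ref{con:giant} hold at $q_1$. In the filtration generated by $G$ and $(G(t))_{t\ge0}$, each edge of $G(t)$ is removed at rate $1/(1-t)$. Hence, for a bounded function $F$,
\[
\sum_{v:\,U_v\le q}F(N_v/m)-\int_0^q\sum_{C}|C|\,F(|C|/m)\,\frac{dt}{1-t}
\]
is a martingale in $q$, where $C$ runs over the components of $G(t)$. Its quadratic variation is at most $m\|F\|_\infty^2$, so it is $\op(m)$.

Take $F(x)=\ind\{x>\delta\}$ or $F(x)=x^{-2}\ind\{x>\delta\}$. For almost every $t\le q_1$, the bounded variable $m^{-1}\sum_C|C|F(|C|/m)$ converges in probability to $g(t)F(g(t))$, because $g(t)>\delta$. By bounded convergence, for every $q\le q_1$,
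\begin{align}\label{eq:LLN}
\frac1m\#\{v:U_v\le q,\ N_v>\delta m\}\pto K(q),\qquad \frac1m\sum_{v:\,U_v\le q,\ N_v>\delta m}\Bigl(\frac m{N_v}\Bigr)^2\pto V(q).
\end{align}

W.h.p.\ $L_1(q_1)>\delta m\ge L_2(q_1)$, and we work on this event. Let $\mathcal C$ be the largest component of $G(q_1)$. The nodes $v$ with $U_v\le q_1$ and $C_v\supseteq\mathcal C$ form a path $\mathcal P$ from the root, and they all have $N_v>\delta m$.

Let $\mathcal R$ be the set of nodes $v\notin\mathcal P$ with $U_v\le q_1$ and $N_v>\delta m$. Just before such a node is removed there are two components larger than $\delta m$, namely $C_v$ and the one containing $\mathcal C$. The expected number of removals at such moments is at most
\[
m\int_0^{q_1}\Prob(L_2(t)>\delta m)\,\frac{dt}{1-t}=o(m).
\]
Thus $|\mathcal R|=\op(m)$, and \eqref{eq:LLN} remains true when $v$ is restricted to $\mathcal P$.

Since $K$ is strictly increasing, $\mathcal P$ has w.h.p.\ a $j$-th node $u$, and $U_u\pto q_0$. Since $V$ is continuous, $B_u^2/m\pto V(q_0)$. This gives (a). A node with $N_v>\delta m$ and $U_v>q_1$ lies in $\mathcal C$, so it is a descendant of $u$. Hence all nodes counted in (b) belong to $\mathcal R$.
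\end{proof}

\subsection{Percolation on the configuration model}
We use the following case of a theorem of Janson~\cite[Theorem~3.9]{Jan}. Suppose that the degrees are bounded and positive, that their frequencies converge, and that $\eta(q)<1$. Then $G(q)$, for $G=\CM$, has a component with $(1-q)(1-\eta(q)^2)m+\op(m)$ edges. (In the notation of~\cite{Jan}, $\pi=1-q$ and $\xi=1-\sqrt\pi\,(1-\eta(q))$.)

\begin{proof}[Proof of Proposition~\ref{prop:CM}]
Conditioning on connectivity increases probabilities by at most a constant factor, so we may work with $\CM$. The sizes $N_v$ are defined for disconnected graphs in the same way.

\emph{Step 1: the function $g$.} Let $D^*$ equal $j$ with probability $\pi_j$, and $\infty$ with the remaining probability. Then $\eta(q)$ is the probability that a branching process with offspring law $\mathrm{Bin}(D^*-1,1-q)$ is finite. Hence $\eta(q)<1$ if and only if $q<q_c$. By convexity, for $x\in(0,1)$,
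\begin{align}\label{eq:conv}
\varphi(q+(1-q)x)<x\quad\Longleftrightarrow\quad\eta(q)<x.
\end{align}
Since $\varphi(x)\le\pi_2x+(1-\pi_2)x^2<x$, it follows that $\eta(0+)=0$ and $g(0+)=1$.

If $q_c=1$, then $V(q_c)\ge\int_0^1dt/(1-t)=\infty$. Suppose that $q_c<1$. For $r\ge2$ and $x\in[0,1]$ we have $1-(1-x)^r\le rx-x^2$. Hence, for $q<q_c$, the number $y=1-\eta(q)>0$ satisfies
\[
y=1-\varphi(1-(1-q)y)\le\nu(1-q)y-(1-\pi_2)(1-q)^2y^2.
\]
As $\nu(1-q)-1=\nu(q_c-q)$, this gives $g(q)\le2y=O(q_c-q)$. So $V(q_c)=\infty$ in this case too.

\emph{Step 2: small components.} Fix an integer $s\ge1$, and put $X_s=\#\{v:N_v\le s\}$. Join the roots of two independent copies of the branching process by an edge. Let $P_s(q)$ be the probability that the resulting tree has at most $s$ edges. Then $P_s(q)\uparrow\eta(q)^2$ as $s\to\infty$.

Explore the component of a uniform edge $e$ in $G(q)\cup\{e\}$, and stop once more than $s$ edges are found. The degrees of the vertices found are asymptotically independent copies of $D^*$. While they are all at most $R$, a cycle is closed with probability $O(1/m)$. A vertex of degree above $R$ retains more than $s$ edges with a probability that tends to one as $R\to\infty$. So the component has size at most $s$ with probability $P_s(q)+o(1)$. Conditioning on $U_e$, we obtain
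\begin{align}\label{eq:means}
\E M(q,s)/m\to(1-q)P_s(q),\qquad \E X_s/m\to\int_0^1P_s(q)\,dq.
\end{align}

Inserting one edge, with any capacity, changes $M(q,s)$ by at most $2s+1$. The same holds for $X_s$. Indeed, the components $C_v$ that contain a given vertex are strictly nested, so at most $s$ of them have size at most $s$.

Now reveal the $m$ pairs of half-edges one by one, each with its capacity. By a switching, two outcomes of a step can be coupled so that the final graphs differ by at most two deletions and two insertions. The Azuma--Hoeffding inequality gives, for $Y=M(q,s)$ and for $Y=X_s$,
\begin{align}\label{eq:azuma}
\Prob(|Y-\E Y|\ge\varepsilon m)\le2\exp\{-\varepsilon^2m/(32(2s+1)^2)\}.
\end{align}
Since $\int_0^1\eta(q)^2dq=1-\alpha_c$, the bound \eqref{eq:LD} follows from \eqref{eq:means} and \eqref{eq:azuma} with $s$ large.

\emph{Step 3: the giant.} Fix $q<q_c$. We have $L_1(q)+L_2(q)\le\#\{e:U_e>q\}-M(q,s)+2s$. Applying Step~2 and letting $s\to\infty$ gives
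\[
L_1(q)+L_2(q)\le g(q)m+\op(m).
\]
It remains to bound $L_1(q)$ from below. Fix $x\in(\eta(q),1)$, and split every vertex of degree at least $R$ into vertices with degrees in $[R,2R)$. This produces a configuration model with bounded degrees, and it cannot increase $L_1(q)$.

Every subsequence has a further subsequence along which the new degree frequencies converge. The corresponding generating function satisfies $\varphi_R(t)\le\varphi(t)+t^{R-1}$. For large $R$, \eqref{eq:conv} thus gives $\varphi_R(q+(1-q)x)<x$, so the corresponding fixed point is less than $x$. Janson's theorem yields $L_1(q)\ge(1-q)(1-x^2)m-\op(m)$. Letting $x\downarrow\eta(q)$ completes the proof.
\end{proof}

\section{Cascading failure process}\label{sec:casc}

\subsection{Two exact identities}
The product in \eqref{eq:load} has the form of the Kaplan--Meier estimator~\cite{KM}, with detached edges playing the role of censored observations. The first identity is the analogue of the martingale property of that estimator.

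\begin{lemma}\label{lem:mean}
For every node $v$, we have $\ET Z_v=\theta/m$ and $\PT(v\text{ fails}\mid Z_v)\le N_vZ_v$.
\end{lemma}

\begin{proof}
Write $N=N_v$ and $Z=Z_v$. Under $\PT$ the variables $W_v$ and $Z$ are independent, so $v$ fails with conditional probability $1-(1-Z)^N\le NZ$. If $v'$ is a child of $v$, then $N\ge2$, and by \eqref{eq:Z},
\[
\ET[Z_{v'}\mid Z]=1-(1-Z)^N-(1-Z)\int_0^Z(N-1)(1-w)^{N-2}dw=Z.\qedhere
\]
\end{proof}

Fix a real number $\psi<1$. For a failed node $v$, define
\[
r_v=\frac{1-Z_v}{1-W_v},\qquad \rho_v=\frac{r_v}{1-\psi+\psi r_v},\qquad \zeta_v=(1-\psi)\Bigl(1-\frac{\psi\rho_v}{N_v}\Bigr)^{-(N_v-1)}.
\]
Note that $0<1-Z_v\le r_v\le1$, and therefore $0<\rho_v\le1$.

\begin{lemma}\label{lem:prod}
For every node $u$,
\[
\ET\Bigl[\,\prod_{v\succeq u:\ v\text{ fails}}\zeta_v\Bigm|Z_u\Bigr]=(1-\psi Z_u)^{N_u}.
\]
\end{lemma}

\begin{proof}
Write $Z=Z_u$, and use induction on $N=N_u$. With probability $(1-Z)^N$ the node $u$ does not fail, and the product is empty.

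Suppose that $u$ fails. Its children share the same value $Z'$ in \eqref{eq:Z}, and their sizes add up to $N-1$. Given $Z$ and $W_u$, their subtrees are independent. By induction they contribute the factor
\[
(1-\psi Z')^{N-1}=(1-\psi+\psi r_u)^{N-1}(1-\psi\rho_u/N)^{N-1},
\]
which is read as $1$ if $N=1$. Multiplying by $\zeta_u$ and integrating over $W_u$, we find that the expectation equals
\[
(1-Z)^N+\int_0^ZN(1-\psi)\bigl((1-\psi)(1-w)+\psi(1-Z)\bigr)^{N-1}dw=(1-\psi Z)^N.\qedhere
\]
\end{proof}

\subsection{Bounds that hold for every cut-tree}
The relation $z=(1-\psi)e^\psi$ says that $1-\psi$ is the generating function, evaluated at $z$, of the total progeny of a critical Poisson branching process. This process is the known approximation of the cascade without disconnections~\cite{DCN2}. Lemma~\ref{lem:prod} lets us compare with it on an arbitrary graph.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
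Let $\psi\in(0,1)$ and $z=(1-\psi)e^\psi$. Then $\rho_v\ge r_v\ge1-Z_v$. The inequalities $x\le-\log(1-x)\le x/(1-x)$ give
\begin{align}\label{eq:zeta}
z\,e^{-\psi(Z_v+1/N_v)}\le\zeta_v\le z\le e^{-\psi^2/2}.
\end{align}

(a) Let $A_u$ be the number of failed nodes $v\succeq u$. For every $\lambda>0$,
\begin{align}\label{eq:lap}
\ET[1-e^{-\lambda A_u}]\le\sqrt{2\lambda}\,N_u\,\ET Z_u=\theta\sqrt{2\lambda}\,N_u/m.
\end{align}
If $\psi:=\sqrt{2\lambda}<1$, this follows from \eqref{eq:zeta}, Lemma~\ref{lem:prod} and $(1-\psi Z_u)^{N_u}\ge1-\psi N_uZ_u$. Otherwise it follows from Lemma~\ref{lem:mean}, since $A_u=0$ unless $u$ fails.

Take $\lambda=1/s$ and use $x\wedge1\le(1-e^{-x})/(1-e^{-1})$. This gives $\ET[A_u\wedge s]\le3\theta\sqrt s\,N_u/m$. At the root, this is the first bound. For the second, sum over the nodes $u$ with $N_u\le s$ that have no strict ancestor with this property. Their subtrees are disjoint, they satisfy $A_u\le s$, and their values $A_u$ add up to $A^{\le s}$.

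(b) Let $\Pi$ be the product of $\zeta_v$ over all failed nodes, so that $\ET\Pi=(1-\psi\theta/m)^m$. The upper bound follows from $\Pi\le z^A$. If $v$ fails, then $A\ge H_v$. Hence \eqref{eq:zeta} gives
\[
z^A-\Pi\le\psi z^A\sum_{v\text{ fails}}\Bigl(Z_v+\frac1{N_v}\Bigr)\le\psi\sum_vz^{H_v}\Bigl(Z_v+\frac{\ind\{v\text{ fails}\}}{N_v}\Bigr).
\]
By Lemma~\ref{lem:mean}, the right-hand side has expectation at most $2\theta\psi\,\ET[z^H]$. Since $\ET\Pi\le e^{-\theta\psi}\le1-\theta\psi+\theta^2\psi^2/2$, the lower bound follows.

(c) Now take $\psi=-\chi$ with $\chi=\varepsilon/s\le1$. Then
\[
\zeta_v\ge(1+\chi)e^{-\chi(1-1/N_v)}\ge e^{\chi/N_v-\chi^2/2}.
\]
On the event $\{A^{\le s}\ge\varepsilon m\}$ we therefore have $\log\Pi\ge\chi\varepsilon m/s-\chi^2m/2=\varepsilon^2m/(2s^2)$. As $\ET\Pi=(1+\chi\theta/m)^m\le e^\theta$, Markov's inequality applies.
\end{proof}

\subsection{First-passage time along a path}
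Proposition~\ref{prop:path} concerns a random walk with independent, non-identically distributed increments. Asymptotics of this form were established in great generality by Denisov, Sakhanenko and Wachtel~\cite{DSW1,DSW2}. Here the downward jumps are exponential, so Wald's exponential martingale gives a short direct proof that also identifies the constant. We need a standard Tauberian fact.

\begin{lemma}\label{lem:taub}
Let $X_m$ be random variables with values in $[0,\infty]$, and let $b_m>0$. If $b_m(1-\E e^{-\lambda X_m})\to\theta\sqrt{2\lambda}$ for all $\lambda>0$, then $b_m\Prob(X_m\ge1)\to c_\theta$.
\end{lemma}

\begin{proof}
The Laplace transform of $x\mapsto b_m\Prob(X_m\ge x)$ is $b_m(1-\E e^{-\lambda X_m})/\lambda$. It converges to $\theta\sqrt{2/\lambda}$, which is the transform of $c_\theta x^{-1/2}$. By the extended continuity theorem~\cite[Section~XIII.1]{Fel}, the integrals of these functions over each bounded interval converge to that of $c_\theta x^{-1/2}$. The functions are monotone and the limit is continuous, so they converge at $x=1$.
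\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $v_1,\dots,v_k=u$ be the path from the root to $u$, and write $B=B_u$. For $i\le k$, put
\[
a_i=m/N_{v_i},\qquad b_i=-m\log(1-1/N_{v_i}),\qquad \xi_i=-N_{v_i}\log(1-W_{v_i}).
\]
By Lemma~\ref{lem:tree}, the $\xi_i$ are independent standard exponential variables. For $i>k$, put $a_i=b_i=1$ and take further independent standard exponentials $\xi_i$. For large $m$,
\begin{align}\label{eq:ab}
1\le a_i\le1/\delta,\qquad 0\le b_i-a_i\le a_i^2/m,\qquad k\le B^2\le m/\delta^2.
\end{align}
Define
\[
y_1=-m\log(1-\theta/m),\qquad y_{i+1}=y_i-a_i\xi_i+b_i,\qquad \tau=\inf\{i:a_i\xi_i>y_i\}-1.
\]
By \eqref{eq:Z}, we have $y_i=-m\log(1-Z_{v_i})$ for $i\le k\wedge(\tau+1)$. Hence $u$ fails if and only if $\tau\ge k$, that is, if and only if
\[
X:=B^{-2}\sum_{i\le\tau}a_i^2\ge1.
\]

Fix $\lambda>0$, and put $\psi=\sqrt{2\lambda}/B$ and $z_i=(1-a_i\psi)e^{\psi b_i}$. By \eqref{eq:ab}, $\psi\to0$ and $m\psi\to\infty$. Therefore, uniformly in $i$,
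\begin{align}\label{eq:logz}
\log z_i=-\tfrac12a_i^2\psi^2\bigl(1+O(\psi)+O(1/(m\psi))\bigr)=-(1+o(1))\lambda a_i^2/B^2.
\end{align}
For every $y\ge0$, direct integration gives
\[
\Prob(a_i\xi_i>y)+z_i\,\E\bigl[e^{-\psi(y-a_i\xi_i+b_i)};\,a_i\xi_i\le y\bigr]=e^{-y/a_i}+\bigl(e^{-\psi y}-e^{-y/a_i}\bigr)=e^{-\psi y}.
\]
It follows that
\[
\bigl(\ind\{\tau<r\}+\ind\{\tau\ge r\}e^{-\psi y_{r+1}}\bigr)\prod_{i\le\tau\wedge r}z_i,\qquad r\ge0,
\]
is a martingale. For large $m$ we have $\sup_iz_i<1$. The martingale then takes values in $[0,1]$ and converges to $\prod_{i\le\tau}z_i$, which is zero if $\tau=\infty$. Thus
\[
B\Bigl(1-\ET\prod_{i\le\tau}z_i\Bigr)=B(1-e^{-\psi y_1})\to\theta\sqrt{2\lambda}.
\]
By \eqref{eq:logz}, for every $\varepsilon\in(0,1)$ and large $m$ the product lies between $e^{-(1+\varepsilon)\lambda X}$ and $e^{-(1-\varepsilon)\lambda X}$. Since $\lambda$ and $\varepsilon$ are arbitrary, $B(1-\ET e^{-\lambda X})\to\theta\sqrt{2\lambda}$ for all $\lambda>0$. Lemma~\ref{lem:taub} completes the proof.
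\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The tail bound is contained in Proposition~\ref{prop:bounds}(a).

Assume (b), and let $1\ll k\ll m$. Proposition~\ref{prop:depth} with $h=\sqrt{km}$ shows that $H/k\pto\infty$. Fix $\lambda>0$ and put $z=e^{-\lambda/k}$. Then $\E[z^H]\to0$, and the solution $\psi\in(0,1)$ of $z=(1-\psi)e^\psi$ satisfies $\psi\sim\sqrt{2\lambda/k}$. Taking expectations in Proposition~\ref{prop:bounds}(b) gives $\sqrt k\,(1-\E e^{-\lambda A/k})\to\theta\sqrt{2\lambda}$. Lemma~\ref{lem:taub} yields \eqref{eq:star}.

Assume (a), and let $h=o(m)$ be a positive integer. Put $s=\sqrt{hm}$ and $k=\sqrt{sm}$, so that $1\ll s\ll k\ll m$. At each depth, at most $m/s$ nodes have $N_v>s$. Hence at most $hm/s=s$ nodes have both $H_v<h$ and $N_v>s$, and
\[
A\le(A\wedge s)+A^{\le s}+\sum_{u:\,H_u=h}A_u.
\]
The function $1-e^{-x}$ is subadditive, and $\sum_{u:H_u=h}N_u/m=\PT(H\ge h)$. So Proposition~\ref{prop:bounds}(a) and \eqref{eq:lap} give
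\[
\sqrt k\,(1-\E e^{-A/k})\le6\theta\sqrt{s/k}+\theta\sqrt2\;\Prob(H\ge h).
\]
The left-hand side equals $\int_0^\infty e^{-x}\sqrt k\,\Prob(A\ge xk)\,dx$, and the integrand is at most $3\theta e^{-x}x^{-1/2}$. By (a) and dominated convergence, the integral tends to $c_\theta\sqrt\pi=\theta\sqrt2$. Hence $\Prob(H\ge h)\to1$, and (b) follows from Proposition~\ref{prop:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
(i) Fix $q_1\in(\beta_\alpha,q_c)$, $\delta\in(0,g(q_1))$ and a small $\varepsilon>0$. The properties of $u$ in Proposition~\ref{prop:spine} depend only on $\T$. When such a node exists, we may therefore choose it as a function of $\T$.

For the lower bound, take $j=k$ and $q_0=\beta_\alpha$. If $u$ fails, then $A\ge k$. Propositions~\ref{prop:spine} and~\ref{prop:path} give
\[
\liminf\sqrt m\,\Prob(A\ge k)\ge\frac{c_\theta}{\sqrt{V(\beta_\alpha)+\varepsilon}}.
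\]

For the upper bound, take $j=\lfloor k-2\varepsilon m\rfloor$ and $q_0=\beta_{\alpha-2\varepsilon}$. By Proposition~\ref{prop:bounds}(a), the cut-trees without a suitable node $u$ contribute $o(m^{-1/2})$. If $u$ exists and does not fail, then none of its descendants fails, so $A\le j+\varepsilon m+A^{\le\delta m}$. Thus $A\ge k$ implies that $u$ fails or that $A^{\le\delta m}\ge\varepsilon m$. Propositions~\ref{prop:path} and~\ref{prop:bounds}(a) give
\[
\limsup\sqrt m\,\Prob(A\ge k)\le\frac{c_\theta}{\sqrt{V(\beta_{\alpha-2\varepsilon})-\varepsilon}}+\frac{3\theta\sqrt\delta}{\varepsilon}.
\]
Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$. We obtain $\sqrt m\,\Prob(A\ge k)\to c_\theta/\sqrt{V(\beta_\alpha)}$, which is the claim.

(ii) As $q\downarrow0$, we have $K(q)\sim g(0+)q$ and $V(q)\sim q/g(0+)$. This gives the value of $f(0+)$.

Let $q_m\to0$ and $s_m=o(m)$, and fix $q$ at which the limits in Condition~\ref{con:giant} hold. W.h.p.\ no edge of the largest component of $G(q)$ is counted by $M(q_m,s_m)$. Hence $\limsup\E M(q_m,s_m)/m\le1-g(q)$. If $g(0+)=1$, this proves statement (b) of Theorem~\ref{thm:sub}.

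Suppose that $g(0+)<1$. A diagonal argument gives $q_m\to0$ and $s_m=o(m)$ such that $L_1(q_m)/m\pto g(0+)$ and w.h.p.\ $L_2(q_m)\le s_m$. Then $M(q_m,s_m)/m\pto1-g(0+)>0$, so statement (b) fails.

(iii) Put $\varepsilon=(\alpha-\alpha_c)/3$. Choose $0<q<q_c\le q'\le1$ with $q'-q<\varepsilon$ and $L_1(q')/m\pto0$, and let $\delta$ be small. W.h.p.\ no node has both $U_v>q'$ and $N_v>\delta m$, and at most $\varepsilon m$ nodes have $U_v\in(q,q']$. By \eqref{eq:LLN}, w.h.p.\ at most $(\alpha_c+2\varepsilon)m$ nodes have $N_v>\delta m$. On such cut-trees, $A\ge\alpha m$ implies $A^{\le\delta m}\ge\varepsilon m$. Proposition~\ref{prop:bounds}(a) gives $\limsup\sqrt m\,\Prob(A\ge\alpha m)\le3\theta\sqrt\delta/\varepsilon$, and we let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
(i) By Proposition~\ref{prop:CM}, Theorem~\ref{thm:lin} applies with $g(0+)=1$ and $V(q_c)=\infty$. Hence $f(0+)=c_\theta$ and $f(\alpha_c-)=0$, so $f$ is continuous. Passing to subsequences, we may assume that $k/m\to\alpha\in[0,1]$. If $\alpha<\alpha_c$, the claim follows from Theorem~\ref{thm:lin}(i) and (ii). If $\alpha\ge\alpha_c$, then for every $\alpha'\in(0,\alpha_c)$,
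\[
\limsup\sqrt k\,\Prob(A\ge k)\le\lim\sqrt m\,\Prob(A\ge\alpha'm)=c_\theta/\sqrt{V(\beta_{\alpha'})}.
\]
This tends to zero as $\alpha'\uparrow\alpha_c$.

(ii) We have $A\le\#\{v:N_v>s\}+A^{\le s}$. The upper bound follows from \eqref{eq:LD} and Proposition~\ref{prop:bounds}(c), both with $\varepsilon=(\alpha-\alpha_c)/2$.

For the lower bound, choose $q_1$ with $g(q_1)>\alpha$, and apply Proposition~\ref{prop:spine} with $\delta=\alpha$. For some $\gamma\in(0,1)$, w.h.p.\ there is a node $u$ with $H_u\ge\gamma m$ and $N_u>\alpha m$. Fix such a cut-tree and node, and put $b=(\theta\wedge1)/2$. The event that $W_w\le b/m$ for all $w\prec u$ has probability at least $(1-e^{-b\alpha})^m$.

On this event, the ancestor of $u$ at depth $i<H_u$ has capacity at most $b(i+1)/m$. Since $N_w\le m-H_w$ for all $w$, \eqref{eq:load} shows that a node $v$ at depth $i$ has $l_v\ge\max(\theta,i)/m\ge b(i+1)/m$. So all $w\prec u$ fail, and
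\[
Z_u\ge l_u-U_u^-\ge(1-b)H_u/m\ge\gamma/2.
\]

Given the variables $W_w$ with $w\prec u$, all edges $v$ of $C_u$ satisfy $(U_v-U_u^-)/(1-U_u^-)\le x$ with probability $x^{N_u}$, for $x\in[0,1]$. This follows from Lemma~\ref{lem:tree} by induction on the size, because
\[
\int_0^xN(1-w)^{N-1}\Bigl(\frac{x-w}{1-w}\Bigr)^{N-1}dw=x^N.
\]
Take $x=Z_u$. With conditional probability at least $(\gamma/2)^m$, all edges of $C_u$ are overloaded. Loads never decrease, so in that case $A\ge N_u>\alpha m$.
\end{proof}

\section{Universality principle}\label{sec:univ}
The universality conjecture in~\cite[Section~5]{SF} has two hypotheses. The first is that the graph is likely to remain connected during the first $m^\delta$ removals, for some $\delta>0$. The second is that for $q<q_c$ there is a unique giant component, while all other components are small. Theorem~\ref{thm:lin} does not use the first hypothesis. Condition~\ref{con:giant} appears to add to the second one that the size of the giant is concentrated. For deterministic graphs this is automatic.

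\begin{proposition}\label{prop:conc}
Consider deterministic graphs such that $L_2(q)/m\pto0$ and $\liminf\E L_1(q)/m>0$ for almost every $q\in(0,q_c)$. Every subsequence has a further subsequence along which $\E L_1(q)/m$ converges to a function $g(q)$ on $(0,q_c)$. Along any such subsequence, Condition~\ref{con:giant} holds with this $g$.
\end{proposition}

The proof is in Appendix~\ref{app:conc}. Passing to subsequences cannot be avoided, since a sequence may alternate between two families with different prefactors. We close with four examples.

\paragraph{The star.} Here $g(q)=1-q$, so $K(q)=q$ and $V(q)=q/(1-q)$. We recover the known prefactor $f(\alpha)=c_\theta\sqrt{1-\alpha}$; see~\cite{SBZ1} and~\cite[Proposition~4.1]{SF}.

\paragraph{The square lattice.} Square boxes in $\mathbb Z^2$ satisfy Condition~\ref{con:giant} with $q_c=1/2$, by standard results on supercritical percolation; see for example~\cite{PP}. Here $g(q)$ is the probability that a given edge of $\mathbb Z^2$ lies in the infinite cluster, and $g(0+)=1$.

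\paragraph{The Erd\H{o}s--R\'enyi giant.} Let $G$ be the giant component of the Erd\H{o}s--R\'enyi graph with edge probability $\lambda/n$, where $\lambda>1$. Let $\sigma_\mu$ be the extinction probability of a Poisson$(\mu)$ branching process. The classical law of large numbers for the giant, applied at $\lambda$ and at $\lambda(1-q)$, gives $m/n\pto\lambda(1-\sigma_\lambda^2)/2$ and the limits in Condition~\ref{con:giant}, with
\[
q_c=1-1/\lambda,\qquad g(q)=(1-q)\frac{1-\sigma_{\lambda(1-q)}^2}{1-\sigma_\lambda^2}.
\]
The randomness of $m$ causes no difficulty. Every subsequence has a further subsequence along which these limits hold for almost every realization of the graphs. We apply Theorem~\ref{thm:lin} to each realization and integrate, using $\sqrt k\,\Prob(A\ge k\mid G)\le3\theta$.

Since $g(0+)=1$, even the constant in \eqref{eq:star} is unchanged, although this graph disconnects after a bounded number of removals. This proves the scale-free behavior seen in the simulations of~\cite{SF}.

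\paragraph{A graph with a different constant.} The conjecture in~\cite{SF} assigns the prefactor $c_\theta$ to thresholds with $k/m\to0$. Its two hypotheses do not guarantee this for all such thresholds. Take a star with $n$ leaves, attach a path of length $n$ to its center, and double every edge, so that $m=4n$.

The first $r$ removals disconnect this graph with probability at most $2n(r/m)^2$, which vanishes for $r=m^{1/3}$. For fixed $q\in(0,1)$, w.h.p.\ the component of the center contains a positive fraction of the vertices and edges, and all other components have size $O(\log m)$. So both hypotheses hold. However, $g(q)=(1-q)/2$, and hence
\[
f(\alpha)=\tfrac12c_\theta\sqrt{1-2\alpha},\qquad 0<\alpha<\tfrac12.
\]
By Theorem~\ref{thm:lin}(ii), \eqref{eq:star} fails for some $1\ll k\ll m$.

\begin{thebibliography}{99}
\bibitem{BBLR} I.~Benjamini, S.~Boucheron, G.~Lugosi and R.~Rossignol. Sharp threshold for percolation on expanders. \emph{Ann. Probab.} 40, 2012.
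\bibitem{Ber} J.~Bertoin. Fires on trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 2012.
\bibitem{Dan} H.~E. Daniels. The statistical theory of the strength of bundles of threads. I. \emph{Proc. Roy. Soc. London Ser. A} 183, 1945.
\bibitem{DSW1} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.} 46, 2018.
\bibitem{DSW2} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times for random walks in the triangular array setting. arXiv:2005.00240, 2020.
\bibitem{DCN2} I.~Dobson, B.~A. Carreras and D.~E. Newman. A branching process approximation to cascading load-dependent system failure. In \emph{Proc. 37th Hawaii International Conference on System Sciences}, 2004.
\bibitem{DCN} I.~Dobson, B.~A. Carreras and D.~E. Newman. A loading-dependent model of probabilistic cascading failure. \emph{Probab. Engrg. Inform. Sci.} 19, 2005.
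\bibitem{EH} P.~Easo and T.~Hutchcroft. Supercritical percolation on finite transitive graphs I: Uniqueness of the giant component. arXiv:2112.12778, 2021.
\bibitem{FH} L.~Federico and R.~van der Hofstad. Critical window for connectivity in the configuration model. \emph{Combin. Probab. Comput.} 26, 2017.
\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, 1971.
\bibitem{JSV} A.~Janicka, F.~Sloothaak and M.~Vlasiou. Scale-free cascading failures: Generalized approach for all simple, connected graphs. arXiv:2403.11727, 2024.
\bibitem{Jan} S.~Janson. On percolation in random graphs with given vertex degrees. \emph{Electron. J. Probab.} 14, 2009.
\bibitem{KM} E.~L. Kaplan and P.~Meier. Nonparametric estimation from incomplete observations. \emph{J. Amer. Statist. Assoc.} 53, 1958.
\bibitem{PP} M.~D. Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28, 1996.
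\bibitem{SBZ1} F.~Sloothaak, S.~C. Borst and B.~Zwart. Robustness of power-law behavior in cascading failure models. arXiv:1604.03677, 2016.
\bibitem{SBZ2} F.~Sloothaak, S.~C. Borst and B.~Zwart. The impact of a network split on cascading failure processes. \emph{Stoch. Syst.} 9, 2019.
\bibitem{SF} F.~Sloothaak and L.~Federico. Failure behavior in a connected configuration model under a critical loading mechanism. arXiv:2307.07987, 2023.
\bibitem{Tal} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22, 1994.
\end{thebibliography}

\appendix
\section{Proof of the concentration of a unique giant}\label{app:conc}
Sharp-threshold inequalities were used to prove concentration of the giant for expanders in~\cite{BBLR} and for transitive graphs in~\cite{EH}. We follow that idea.

Let $F$ be a real function of $G(q)$, and put $D_e=F(G(q)\cup\{e\})-F(G(q)\setminus\{e\})$. Talagrand's inequality~\cite[Theorem~1.5]{Tal} implies that, for $q$ in a compact interval $[a,b]\subset(0,1)$,
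\begin{align}\label{eq:tal}
\operatorname{Var}F\le C_{a,b}\sum_e\frac{\|D_e\|_2^2}{1+\log(\|D_e\|_2/\|D_e\|_1)},
\end{align}
where terms with $D_e\equiv0$ are omitted.

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
The functions $g_m(q)=\E L_1(q)/m$ are non-increasing and take values in $[0,1]$, so the first claim is Helly's selection theorem. Assume that $g_m\to g$. Then $g$ is positive and non-increasing on $(0,q_c)$.

Fix $0<a<b<q_c$. We have $\int_a^b(-g_m')\le1$ and $\int_a^b\E L_2(q)\,dq=o(m)$. By Markov's inequality, there are $q_m\in[a,b]$ with
\[
-g_m'(q_m)\le3/(b-a),\qquad \E L_2(q_m)=o(m).
\]
Apply \eqref{eq:tal} at $q_m$ to $F=L_1/m$, for which $0\le D_e\le1$. Russo's formula gives $\sum_e\E D_e=-g_m'(q_m)$. Inserting an edge increases $L_1$ by at most $L_2+1$, and $e$ is absent with probability at least $a$. Hence
\[
\E D_e\le\kappa_m:=\frac{\E L_2(q_m)/a+1}{m}\to0.
\]

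If $\E D_e^2\le\sqrt{\kappa_m}\,\E D_e$, then the term of $e$ in \eqref{eq:tal} is at most $\sqrt{\kappa_m}\,\E D_e$. Otherwise $\|D_e\|_2/\|D_e\|_1\ge\kappa_m^{-1/4}$, and the term is at most $\E D_e/(1+\frac14\log(1/\kappa_m))$. Summing over $e$ shows that $\operatorname{Var}(L_1(q_m)/m)\to0$.

By monotonicity, $L_1(b)/m\le g(a)+\op(1)$ and $L_1(a)/m\ge g(b)-\op(1)$. Since $a<b$ are arbitrary, $L_1(q)/m\pto g(q)$ at every continuity point $q$ of $g$, and hence for almost every $q$.
\end{proof}

\end{document}
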